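\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\erf}{erf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle V\rangle_{#1}}

\title{Motion of a Rigid Body in a Special Lorentz Gas:\\ Sharp Decay without Smallness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A specularly reflecting body moving along its axis in the special Lorentz gas of Tsuji and Aoki is studied for an arbitrary initial velocity $V_0$. Earlier bounds on its velocity $V(t)$ required $V_0$ to be small, covered only part of the parameter range, and had different exponents on the two sides. Here a global solution is constructed, and the decay of every solution is proved, for all $V_0$ and all parameters. The exact threshold below which recollisions govern the decay is found. Below it, upper and lower bounds are obtained that match in both $t$ and $V_0$. They hold without further assumptions for a cylinder and for a plate, and outside an explicit set of parameters for an infinite wall. The free molecular gas is included.
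\end{abstract}

\section{Introduction}
A body moving through a rarefied gas can meet again the molecules that it has already struck. Through these \emph{recollisions} the drag depends on the whole past motion, and this memory effect decides how the body comes to rest.

For a free molecular gas, the effect was analyzed by Caprino, Marchioro and Pulvirenti~\cite{CMP} and by Caprino, Cavallaro and Marchioro~\cite{CCM}. They showed that the velocity approaches its limit like $t^{-(d+2)}$ in dimension $d$. Other shapes, domains and reflection laws were treated in~\cite{ACMP,Cav,CS1,CS2,KoikeWall,SR}; see also~\cite{BCM}. Chang, Duan and Liu~\cite{CDL} recently studied a piston coupled to the Boltzmann equation. To my knowledge, all these decay theorems assume that the motion starts close to equilibrium.

Tsuji and Aoki~\cite{TA} introduced a special Lorentz gas, in which background obstacles absorb and re-emit the molecules, and observed numerically that the memory is weakened. The model has two parameters: the thermal speed $\varepsilon$ of the obstacles and the Knudsen number $\kappa$. The closest earlier result is due to Koike~\cite{Koike}. Let $C_0$ be the linear friction coefficient. For $\kappa\ge1$, $\varepsilon/\kappa\le C_0/4$ and sufficiently small initial velocity $V_0$, his main theorem gives, for large $t$,
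\begin{equation}\label{koike}
cV_0^5\,t^{-\alpha}e^{-\varepsilon t/\kappa}\le -V(t)\le CV_0^3\,t^{-\alpha}e^{-\varepsilon t/(2\kappa)},
\end{equation}
with $\alpha$ as in \eqref{alpha} below. He also showed that $V(t)$ is comparable to $V_0e^{-C_0t}$ if $\kappa\ge1$, $\varepsilon/\kappa\ge2C_0$ and $V_0$ is small.

This leaves three questions. Which side of \eqref{koike} is correct? Where does one regime turn into the other? And what happens if $V_0$ is not small? In the last case the body leaves a nearly empty wake. It is then pushed back into the wake and opens a second one on its other side, and the two wakes pull in opposite directions.

I show that the left side of \eqref{koike} is correct, that the transition occurs at $\varepsilon/\kappa=C_0$, and that the decay law persists for large $V_0$. For the infinite wall, the lower bound is proved only outside an explicit set of parameters. Two ideas replace the smallness assumption. The first is a maximum principle, which gives $V(t)\to0$ for all data. The second is a momentum balance, which shows that the body travels back by at most half of the distance it first advanced, so that the first wake dominates. The description of recollisions by time averages of $V$ and the use of a fixed point theorem come from~\cite{CMP}. The solution formula and the treatment of the transverse velocities come from~\cite{Koike}. A change of variables from velocity to precollision time was used by Iatcenko and Sun~\cite{IS}.

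Section~\ref{sec:model} recalls the equations. The main theorem is stated in Section~\ref{sec:thm} and proved in Section~\ref{sec:proof}. Section~\ref{sec:disc} discusses what remains open and the case of a constant external force.

\section{Motion of a Rigid Body in a Lorentz Gas}\label{sec:model}
The setting is that of~\cite{Koike}. For $d\in\{1,2,3\}$ the body occupies
\[
\mathcal C(t)=\{(x_1,x_\perp)\in\R\times\R^{d-1}: |x_1-X(t)|\le h/2,\ |x_\perp|\le1\},\qquad X(0)=0,\quad \dot X=V.
\]
It is an infinite wall ($d=1$), a plate ($d=2$) or a cylinder ($d=3$). Write a molecular velocity as $\xi=(\xi_1,\xi_\perp,\hat\xi)\in\R\times\R^{d-1}\times\R^{3-d}$. Outside the body, the distribution function solves
\begin{equation}\label{kin}
\partial_tf+(\xi_1,\xi_\perp)\cdot\nabla_xf=\frac{\nu_\varepsilon(|\xi|)}{\kappa}(f_0-f),\qquad f|_{t=0}=f_0=\pi^{-3/2}e^{-|\xi|^2},
\end{equation}
with specular reflection in the frame of the body. Here $\varepsilon\ge0$ and $0<\kappa\le\infty$; the value $\kappa=\infty$ gives the free molecular gas. The collision frequency is
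\[
\nu_\varepsilon(z)=\frac\varepsilon2\Big[e^{-z^2/\varepsilon^2}+\sqrt\pi\Big(\frac z\varepsilon+\frac\varepsilon{2z}\Big)\erf\frac z\varepsilon\Big]
=\frac{\sqrt\pi}2\int_{\R^3}|(z,0,0)-\varepsilon\zeta|\,f_0(\zeta)\,d\zeta .
\]
The integral also defines $\nu_0(z)=\sqrt\pi z/2$ and $\nu_\varepsilon(0)=\varepsilon$. It shows that $\nu_\varepsilon$ is convex and nondecreasing on $[0,\infty)$, and that
\begin{equation}\label{nu}
\max\{\varepsilon,\sqrt\pi z/2\}\le\nu_\varepsilon(z)\le\varepsilon+\sqrt\pi z/2 .
\end{equation}
For $\varepsilon>0$ one has $\nu_\varepsilon(z)=\varepsilon+z^2/(3\varepsilon)+O(z^4)$ near $0$, and hence $\nu_\varepsilon(z)\ge\varepsilon+c\min\{z^2,z\}$.

The body obeys Newton's equation
\begin{equation}\label{newton}
\dot V=-2\int_{I^+(t)}(\xi_1-V)^2f\,d\xi\,dS+2\int_{I^-(t)}(\xi_1-V)^2f\,d\xi\,dS,\qquad V(0)=V_0>0.
\end{equation}
Here $I^+(t)$ is the front face $x_1=X+h/2$ with $\xi_1<V$, and $I^-(t)$ is the rear face $x_1=X-h/2$ with $\xi_1>V$. A \emph{solution} is a locally Lipschitz function $V$ on $[0,\infty)$ that satisfies \eqref{newton} almost everywhere, with $f$ obtained from \eqref{kin} along the characteristics (Section~\ref{sec:char}).

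\section{Theorem on the Long Time Behavior}\label{sec:thm}
Let $c_1=2/\sqrt\pi$, $c_2=4/\sqrt\pi$, $c_3=2\sqrt\pi$ and
\[
p(v)=\int_{-\infty}^v(v-u)^2e^{-u^2}du,\qquad D_0(v)=p(v)-p(-v).
\]
Without recollisions the drag would be $c_dD_0(V)$. Its slope at $V=0$ is $C_0=2c_d$.

\begin{lemma}\label{lem:p}
The function $p$ is increasing and convex. With $p_0=p(0)=\sqrt\pi/4$, it satisfies $p(v)\le p_0e^{v/p_0}$, $p(v)\le\sqrt\pi(v^2+\frac12)$ and $p(-\frac12)<\frac18$. The function $D_0$ is odd, $D_0'\ge2$, and
\[
\max\{2v,\sqrt\pi v^2\}\le D_0(v)\le2v+\tfrac23v^3\qquad(v\ge0).
\]
\end{lemma}
\begin{proof}
As a convolution of log-concave functions, $p$ is log-concave. Since $p'(0)=1$, this gives the exponential bound. Further, $p(v)+p(-v)=\sqrt\pi(v^2+\frac12)$ and $p(-\frac12)=\frac{3\sqrt\pi}8(1-\erf\frac12)-\frac14e^{-1/4}=0.1240\ldots$. The claims on $D_0$ follow from $D_0'(v)=2\int_\R|v-u|e^{-u^2}du\ge2\sqrt\pi|v|$, $D_0'(0)=2$, $D_0''(0)=0$ and $D_0'''(v)=4e^{-v^2}$.
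\end{proof}

The decay is measured by
\begin{equation}\label{alpha}
w(t)=(1+t)^{-\alpha}e^{-\varepsilon t/\kappa},\qquad
\alpha=\begin{cases}d+2&\text{if }\kappa=\infty,\\ 5&\text{if }\kappa<\infty,\ \varepsilon=0,\\ (d+7)/2&\text{if }\kappa<\infty,\ \varepsilon>0,\end{cases}
\end{equation}
and the amplitude by
\[
\Lambda(V_0)=\begin{cases}\min\{1,V_0\}^5&\text{if }\kappa<\infty\text{ and }\varepsilon=0,\\ \min\{1,V_0\}^2\,(\log(1+V_0))^3&\text{otherwise.}\end{cases}
\]
Throughout, $c$ and $C$ denote positive constants that depend only on $d$, $\varepsilon$ and $\kappa$. Constants implied by $O(\cdot)$ may also depend on the solution.

\begin{theorem}\label{thm:main}
Let $d\in\{1,2,3\}$, $\varepsilon\ge0$, $0<\kappa\le\infty$ and $V_0>0$ be arbitrary. Then a solution exists. Every solution satisfies $|V|\le V_0$ and has the following properties.
\begin{enumerate}
\item[(i)] If $\varepsilon/\kappa<C_0$, then $V$ changes sign and $V(t)=O(w(t))$.
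\item[(ii)] If $\varepsilon/\kappa<C_0$ and $d\in\{2,3\}$, then for all sufficiently large $t$,
\begin{equation}\label{main}
c\,\Lambda(V_0)\,w(t)\le-V(t)\le C\,\Lambda(V_0)\,w(t).
\end{equation}
The same holds for $d=1$ if $V_0\le100$, or $\kappa\le5$, or $\varepsilon/\kappa\ge1/10$.
\item[(iii)] If $\varepsilon/\kappa\ge C_0$, then $e^{C_0t}V(t)$ has a finite limit. If in addition $V_0$ is sufficiently small, then $V$ is positive and decreasing, and $V_0-CV_0^3\le e^{C_0t}V(t)\le V_0$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

\begin{remark}
(a) For small $V_0$, part (ii) applies in every dimension and $\Lambda(V_0)$ is comparable to $V_0^5$. Thus both the power $V_0^3$ and the rate $\varepsilon/(2\kappa)$ in \eqref{koike} are improved to the optimal ones. The range $C_0/4<\varepsilon/\kappa<2C_0$ and the range $\kappa<1$ were not covered in~\cite{Koike}. On the other hand, the bounds of~\cite{Koike} hold for all $t$ with constants uniform in $\varepsilon$ and $\kappa$, which I do not claim here.

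(b) For $\kappa=\infty$, the theorem removes the smallness assumption from the $t^{-(d+2)}$ law of~\cite{CCM} for a body without external force. The one exception is the lower bound for $d=1$ and $V_0>100$.

(c) Uniqueness is not claimed. It is known for diffuse reflection in one dimension~\cite{IS} and appears to be open for specular reflection.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
From now on I use $c_dx$ and $c_dt$ as space and time variables; velocities are unchanged. The cross section of the body becomes the ball $\mathcal B\subset\R^{d-1}$ of radius $R=c_d$, and the collision frequency becomes
\[
n(z)=\frac{\nu_\varepsilon(z)}{c_d\kappa},\qquad \mu:=n(0)=\frac{\varepsilon}{c_d\kappa}.
\]
The condition $\varepsilon/\kappa<C_0$ now reads $\mu<2$, and I redefine $w(t)=(1+t)^{-\alpha}e^{-\mu t}$. Put
\[
V_\pm=\max\{\pm V,0\},\qquad \av{s,t}=\frac{X(t)-X(s)}{t-s},\qquad \av{t,t}=V(t).
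\]

Write $u=\xi_1$ and $\eta=(\xi_\perp,\hat\xi)$. Let $\mathbb E$ be the average over $x_\perp$ uniformly distributed in $\mathcal B$ and over $\eta\in\R^2$ with density $\pi^{-1}e^{-|\eta|^2}$. For $d=1$, everything involving $x_\perp$ is omitted. Let $g(t,u)=\mathbb E[\pi^{3/2}e^{|\eta|^2}f]$, where $f$ is taken on the front face if $u<V(t)$ and on the rear face if $u>V(t)$. Then \eqref{newton} becomes
\begin{equation}\label{N}
\dot V=\int_\R(u-V)|u-V|\,g\,du=-D_0(V)-\int_\R(u-V)|u-V|\,\delta\,du,\qquad \delta:=e^{-u^2}-g .
\end{equation}
Relations involving $\dot V$ or $g$ hold for almost every $t$, and limits are taken along such $t$.

The plan is as follows. After some preparation, I prove $V(t)\to0$ (Section~\ref{sec:max}) and then the decay rates (Section~\ref{sec:decay}). Section~\ref{sec:tail} bounds the coefficient of $w(t)$ in terms of the trajectory. Section~\ref{sec:return} controls the backward motion of the body, and Section~\ref{sec:end} deduces that the coefficient has a sign.

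\subsection{Analysis by the Method of Characteristics}\label{sec:char}
In this subsection $V$ is any locally Lipschitz function. Given $t>0$ and $u\ne V(t)$, set $\tau_0=t$ and $u_0=u$. Define the precollision times and velocities by
\[
\tau_j=\max\{s\in(0,\tau_{j-1}):\av{s,\tau_{j-1}}=u_{j-1}\},\qquad u_j=2V(\tau_j)-u_{j-1},
\]
and stop when the set is empty. Call $(t,u)$ \emph{regular} if the procedure stops after $N<\infty$ steps, $u_{j-1}\ne V(\tau_j)$ for $1\le j\le N$, and $u_N\ne\av{0,\tau_N}$. I write $\tau_1=0$ when $N=0$. At a regular point on the rear face,
\begin{equation}\label{chain}
V(t)<u_0<V(\tau_1)<u_1<\dots<V(\tau_N)<u_N .
\end{equation}
On the front face all these inequalities are reversed.

\begin{lemma}\label{lem:flux}
On $\{\tau_1>0\}$, the map $(t,u)\mapsto(\tau_1,u)$ is injective up to a null set, and it transforms $|u-V(t)|\,dt\,du$ into $|u-V(\tau_1)|\,d\tau_1\,du$. Almost every $(t,u)$ is regular.
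\end{lemma}
The second statement is essentially \cite[Proposition A.1]{CMP}. I include a proof.
\begin{proof}
Fix $u$. By Sard's lemma, almost every $y$ is a regular value of $X(s)-us$ and is different from $0$. The times $\tau_1$ and $t$ are consecutive roots of $X(s)-us=y$, so each determines the other. By the area formula, $|u-V(s)|\,ds$ corresponds to $dy$ at both roots. This proves the first statement. It also shows that, almost everywhere, the first step is transversal and does not end at $s=0$.

The reflection $u\mapsto2V(\tau_1)-u$ preserves $|u-V(\tau_1)|\,du$. Hence $S:(t,u)\mapsto(\tau_1,u_1)$ is injective and preserves the measure $d\omega=|u-V(t)|\,dt\,du$, and every later step is also nondegenerate almost everywhere. Let $Z$ be the set of points with $t\le T$ at which the procedure never stops. On $Z$ the velocity $u$ is an average of $V$, so $\omega(Z)<\infty$. Since $S(Z)\subset Z$ has the same measure as $Z$, we get $\int_Z\tau_1\,d\omega=\int_Zt\,d\omega$. As $\tau_1<t$, this forces $\omega(Z)=0$.
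\end{proof}

The probability that a molecule neither escapes sideways nor meets an obstacle during a time $t$ is
\[
\phi(u,t)=\mathbb E\big[\mathbf 1_{\{x_\perp-t\xi_\perp\in\mathcal B\}}\,e^{-t\,n(|(u,\eta)|)}\big].
\]

\begin{lemma}\label{lem:g}
Let $(t,u)$ be regular. Then $0\le g\le1$. If $\tau_1=0$, then $\delta=0$. If $\tau_1>0$, then $|\delta|\le\phi(u,t-\tau_1)$. If moreover $u>V_+(t)$ or $u<-V_-(t)$, then
\begin{equation}\label{depth}
0\le\phi(u,t-\tau_1)\,(e^{-u^2}-e^{-u_1^2})\le\delta\le\phi(u,t-\tau_1)\,e^{-u^2}(1-e^{-4b^2}),
\end{equation}
where $b=\sup V_+$ in the first case and $b=\sup V_-$ in the second.
\end{lemma}
\begin{proof}
Along a free flight, $f-f_0$ decays at the rate $n(|\xi|)$, and $f$ is unchanged at a reflection. A backward characteristic that leaves the convex set $\R\times\mathcal B$ never meets the body again, so $f=f_0$ on it. As in \cite[Lemma 2]{Koike}, iteration gives
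\begin{equation}\label{formula}
\delta=\sum_{j=1}^NQ_j\,(e^{-u_{j-1}^2}-e^{-u_j^2}),\qquad
Q_j=\mathbb E\Big[\mathbf 1_{\{x_\perp-(t-\tau_j)\xi_\perp\in\mathcal B\}}\prod_{i=1}^je^{-(\tau_{i-1}-\tau_i)\,n(|(u_{i-1},\eta)|)}\Big].
\end{equation}
Here $1\ge Q_1\ge\dots\ge Q_N\ge0$ and $Q_1=\phi(u,t-\tau_1)$. Thus $g$ is a convex combination of the numbers $e^{-u_j^2}$, in which $e^{-u^2}$ has weight $1-Q_1$. This gives the first three claims. In the last case, \eqref{chain} and its mirror image show that $|u_j|$ increases with $j$ and that $|u_N|\le2b$. This gives \eqref{depth}.
\end{proof}

\subsection{A Maximum Principle and Existence}\label{sec:max}
Suppose that $\av{s,t}\in[a,b]$ for all $s\in[0,t]$. Then $g=e^{-u^2}$ for $u\notin[a,b]$, while $0\le g\le1$ on $[a,b]$. Therefore
\begin{equation}\label{key}
\Gamma_{a,b}(V)-\tfrac13(V-a)^3\le\int_\R(u-V)|u-V|\,g\,du\le\Gamma_{a,b}(V)+\tfrac13(b-V)^3,
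\end{equation}
where
\[
\Gamma_{a,b}(v)=\int_b^\infty(u-v)^2e^{-u^2}du-\int_{-\infty}^a(u-v)^2e^{-u^2}du .
\]
Note that $\Gamma_{-b,b}(v)=-2e^{-b^2}v$. So if $V$ is a solution and $M(t):=\max_{0\le s\le t}|\av{s,t}|\le b$, then
\begin{equation}\label{key2}
\frac d{dt}|V|\le-2e^{-b^2}|V|+\tfrac13(b-|V|)^3 .
\end{equation}

\begin{proposition}\label{prop:conv}
A solution exists. Every solution satisfies $|V|\le V_0$ and $V(t)\to0$.
\end{proposition}
\begin{proof}
Let $V$ be a solution on some interval, and let $b(t)=\max_{[0,t]}|V|$. At almost every $t$ with $\dot b(t)>0$, we have $|V|=b$ and $\dot b=\frac d{dt}|V|$. This contradicts \eqref{key2}. Hence $b\equiv V_0$.

Suppose that $b_*=\limsup_{t\to\infty}|V(t)|>0$, and let $\theta>0$ be small. For large $t$ we have $M(t)\le b_*+\theta$. Whenever also $|V(t)|\ge b_*-\theta$, inequality \eqref{key2} gives
\[
\frac d{dt}|V|\le-2e^{-(b_*+\theta)^2}(b_*-\theta)+\tfrac83\theta^3<0.
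\]
Thus $|V|\le b_*-\theta$ from some time on, a contradiction.

For existence, let $W$ be Lipschitz. Let $F_W(t)$ be the right side of \eqref{N} computed for the truncation of $W$ to $[-V_0-1,V_0+1]$. By \eqref{key}, $|F_W|\le K_0$ for a constant $K_0$ that depends only on $V_0$. The set $\mathcal K$ of $K_0$-Lipschitz functions on $[0,\infty)$ with $W(0)=V_0$ is convex, and compact for locally uniform convergence. The map $W\mapsto V_0+\int_0^tF_W\,ds$ sends $\mathcal K$ into itself.

This map is continuous. Indeed, by transversality, $N$ is locally constant in $W$ at a regular point, and $\tau_j$, $u_j$ and $Q_j$ depend continuously on $W$ there. Lemma~\ref{lem:flux} and dominated convergence then apply. The Schauder--Tychonoff theorem gives a fixed point. By the first paragraph, the fixed point never reaches the truncation level, so it is a solution.
\end{proof}

\subsection{Bounds of the Survival Probability}
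Put $\beta=\sqrt\pi/(2c_d\kappa)$ if $\varepsilon=0$ and $\kappa<\infty$, and $\beta=0$ otherwise. Note that $\beta>0$ implies $\mu=0$. I use the convention $1/0=\infty$.

\begin{lemma}\label{lem:phi}
The function $\phi$ is nonincreasing in $t$ and in $|u|$, and
\begin{equation}\label{phi}
\phi(u,t)\le e^{-n(|u|)t}\le e^{-\mu t-\beta|u|t},\qquad \phi(u,t)\le C(1+t)^{3-\alpha}e^{-\mu t}.
\end{equation}
If $t\to\infty$ and $tu\to y$, then $t^{\alpha-3}e^{\mu t}\phi(u,t)\to\Phi(y)>0$. If $\beta=0$, then $\Phi$ is constant. If $\beta>0$, then $\Phi$ is even, $\Phi(y)\le Ce^{-\beta|y|/2}$, and $e^{\beta y}\Phi(y)$ is nondecreasing for $y\ge0$. In all cases $y^2\Phi(y)$ is increasing on $[0,2/\beta)$.
\end{lemma}
\begin{proof}
The monotonicity and the first bound are immediate. Substituting $x'=x_\perp-t\xi_\perp$ gives
\[
\phi(u,t)=\frac{t^{1-d}}{\pi|\mathcal B|}\int_{\mathcal B}\int_{\mathcal B}\int_{\R^{3-d}}e^{-|\eta|^2-t\,n(|(u,\eta)|)}\,d\hat\xi\,dx'\,dx_\perp,\qquad \eta=\Big(\frac{x_\perp-x'}t,\hat\xi\Big).
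\]
For $\kappa=\infty$ the claims follow at once. For $\kappa<\infty$ and $\varepsilon>0$, put $\hat\xi=\zeta/\sqrt t$. Then $t(n-\mu)$ is at least $c\min\{|\zeta|^2,|\zeta|\}$ for $t\ge1$, and it tends to $|\zeta|^2/(3\varepsilon c_d\kappa)$. Dominated convergence applies. For $\beta>0$, put $\hat\xi=\zeta/t$. This gives the second bound in \eqref{phi} and
\[
\Phi(y)=\frac1{\pi|\mathcal B|}\int_{\mathcal B}\int_{\mathcal B}\int_{\R^{3-d}}e^{-\beta\sqrt{y^2+|x_\perp-x'|^2+|\zeta|^2}}\,d\zeta\,dx'\,dx_\perp ,
\]
from which the properties of $\Phi$ can be read off.
\end{proof}

\subsection{Decay Estimates}\label{sec:decay}
From now on $V$ is a solution. Let $T_0\in(0,\infty]$ be its first zero, and let $L=\int_0^{T_0}V\,dt$ be the length of the first advance. Define
\[
G^-(t)=\int_{u>V_+(t)}(u-V)^2\delta\,du,\qquad G^+(t)=\int_{u<-V_-(t)}(u-V)^2\delta\,du .
\]
Both are nonnegative by \eqref{depth}.

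\begin{lemma}\label{lem:first}
On $[0,T_0)$ we have $\dot V=-D_0(V)-G^-$ and $-p(V)\le\dot V\le-D_0(V)$. Moreover, $V\ge2(L-X)$ on this interval, and
\[
c\log(1+V_0)\le L\le\int_0^{V_0}\frac{v\,dv}{\max\{2v,\sqrt\pi v^2\}}\le C\log(1+V_0).
\]
\end{lemma}
\begin{proof}
Let $t<T_0$. On the front face, $u_j<u_{j-1}$ and $u_j+u_{j-1}=2V(\tau_j)>0$. So $|u_j|<|u_{j-1}|$, and $\delta\le0$ by \eqref{formula}. On the rear face $\delta\ge0$. Hence $\dot V\le-D_0(V)$ and $V$ is decreasing. There are then no precollisions on the front face, which gives the equation and $\dot V\ge-p(V)$.

Integrating $-\dot V\ge2V$ over $[t,T_0)$ gives $V\ge2(L-X)$. The upper bound on $L$ follows from Lemma~\ref{lem:p}. For $V_0\ge1$, the lower bound follows from $L\ge\int_0^{V_0}v\,dv/p(v)$. For $V_0\le1$, we have $-\dot V\le D_0(V_0)+V_0^3/3\le3V_0$, so $L\ge V_0/6$.
\end{proof}

\begin{proposition}\label{prop:decay}
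If $\mu<2$, then $V(t)=O(w(t))$. If $\mu\ge2$, then Theorem~\ref{thm:main}(iii) holds.
\end{proposition}
\begin{proof}
Let $r=\dot V+D_0(V)$. By Lemmas~\ref{lem:p} and~\ref{lem:g},
\begin{equation}\label{r}
\frac d{dt}|V|\le-2|V|+|r|,\qquad |r(t)|\le\int_{\{\tau_1>0\}}(u-V(t))^2\,\phi(u,t-\tau_1)\,du .
\end{equation}
In this integral $u=\av{\tau_1,t}$, so $|u|\le M(t)$. Proposition~\ref{prop:conv} implies $M(t)\to0$.

\emph{Step 1: a first rate.} Put $\mu'=\min\{\mu,2\}$ and $\sigma=5\mu'/6$. Let $q(t)=e^{-\sigma t}$ if $\mu>0$, and $q(t)=(1+t)^{-1/2}$ if $\mu=0$. Let $K(t)=\max_{[0,t]}|V|/q$. I claim that
\[
|u-V(t)|\,\phi(u,t-\tau_1)\le3K(t)q(t).
\]
For $\mu>0$, the left side is at most $2Ke^{-\sigma\tau_1}e^{-\mu(t-\tau_1)}$. For $\mu=0$, every average of $q$ over an interval $[s,t]$ is at most $2q(t)$. The claim follows, and it gives $|r|\le12M^2Kq$. Since $\dot q\ge-\frac53q$,
\[
\frac d{dt}\frac{|V|}q\le-\frac13\frac{|V|}q+12M^2K .
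\]
So $K$ stops growing once $M<1/6$. Hence $V=O(q)$.

\emph{Step 2: the case $\mu=0$.} By \eqref{r}, $|r|\le CM^3$. Thus $M=O(t^{-1/2})$ gives $V=O(t^{-3/2})$. Then $V$ is integrable, so $M=O(t^{-1})$ and $V=O(t^{-3})$. Now split the integral in \eqref{r}. The part with $\tau_1>t/2$ is $O(t^{-9})$. The part with $\tau_1\le t/2$ is $O(t^{-3}\,t^{3-\alpha})$ by \eqref{phi}. Since $\alpha\le5$, we get $V=O(t^{-\alpha})$.

\emph{Step 3: the case $\mu>0$.} Suppose that $|V(s)|\le Ke^{-\sigma s}$ on $[0,t]$. The part of the integral in \eqref{r} with $\tau_1>t/2$ is at most $CK^3e^{-3\sigma t/2}$, and $3\sigma/2>\mu'$. If $\tau_1\le t/2$ and $j\le\tau_1<j+1$, then
\[
|u|+|V(t)|\le\frac{CKe^{-\sigma j}}{1+t},\qquad \phi(u,t-\tau_1)\le C(1+t)^{3-\alpha}e^{-\mu'(t-j)}.
\]
Since $3\sigma>\mu'$, summing over the integers $j\ge0$ gives
\begin{equation}\label{r2}
|r(t)|\le CK^3(1+t)^{-\alpha}e^{-\mu't}.
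\end{equation}
If $\mu<2$, then \eqref{r} and Step 1 yield $V=O(w)$. If $\mu\ge2$, then \eqref{r2} and $|D_0(V)-2V|\le|V|^3$ yield
\[
\Big|\frac d{dt}(e^{2t}V)\Big|\le CK^3(1+t)^{-\alpha},
\]
so $e^{2t}V$ converges. On $[0,T_0)$ we have $V\le V_0e^{-2t}$, so there we may take $K=V_0$. This gives $e^{2t}V\ge V_0-CV_0^3$ on $[0,T_0)$. For small $V_0$ it follows that $T_0=\infty$, and $V$ is decreasing by Lemma~\ref{lem:first}.
\end{proof}

\subsection{The Coefficient of the Tail}\label{sec:tail}
Assume $\mu<2$ in the rest of Section~\ref{sec:proof}. By Proposition~\ref{prop:decay}, $e^{\mu t}|V(t)|$ is integrable and $tV(t)\to0$. Put
\[
X_\infty=\lim_{t\to\infty}X(t),\qquad \ell=\int_0^\infty V_-\,dt,\qquad U=\sup V_-,\qquad \Psi(y)=y_+^2\,\Phi(y),
\]
and define
\begin{align*}
A_1&=\int_0^{(L-\ell)_+}\Psi(X_\infty-x)\,\big(1-e^{-16(L-x)^2}\big)\,dx,\\
A_2&=(1-e^{-4U^2})\int_0^\infty\Psi(X(s)-X_\infty)\,V_-(s)\,e^{\mu s}ds,\\
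A_3&=(1-e^{-4V_0^2})\int_0^\infty\Psi(X_\infty-X(s))\,V_+(s)\,e^{\mu s}ds.
\end{align*}

\begin{proposition}\label{prop:tail}
We have
\[
\frac{A_1-A_2}{2-\mu}\le\liminf_{t\to\infty}\frac{-V(t)}{w(t)}\le\limsup_{t\to\infty}\frac{-V(t)}{w(t)}\le\frac{A_3}{2-\mu}.
\]
\end{proposition}
\begin{proof}
The velocities $u$ between $0$ and $V$ contribute at most $|V|^3/3$ to the last integral in \eqref{N}. So
\[
\dot V+2V=-G^-+G^++o(w).
\]
Also, $w(t)^{-1}\int_0^te^{-2(t-s)}w(s)\,ds\to1/(2-\mu)$. It therefore suffices to prove
\[
\limsup G^-/w\le A_3,\qquad \limsup G^+/w\le A_2,\qquad \liminf G^-/w\ge A_1 .
\]

\emph{Upper bounds.} The velocities with $\tau_1>t/2$ contribute $O(w(t/2)^3)=o(w(t))$ to $G^-$. For the others, let $z(s)=\av{s,t}$. Then $z'(s)=(z(s)-V(s))/(t-s)$, and $0<u=z(\tau_1)<V(\tau_1)$. By \eqref{depth} and the area formula, their contribution is at most
\[
(1-e^{-4V_0^2})\int_0^{t/2}\mathbf 1_{\{z(s)>0\}}\,(z(s)-V(t))^2\,\phi(z(s),t-s)\,\frac{V_+(s)}{t-s}\,ds .
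\]
Here $z(s)=O(1/t)$ uniformly, and $tz(s)\to X_\infty-X(s)$ for each $s$. By Lemma~\ref{lem:phi}, the integrand divided by $w(t)$ is $O(V_+(s)e^{\mu s})$, and it converges to $\Psi(X_\infty-X(s))V_+(s)e^{\mu s}$. Dominated convergence gives the bound $A_3$. The same argument on the front face, with $b=U$ in \eqref{depth}, gives the bound $A_2$.

\emph{Lower bound.} Fix $x\in(0,L-\ell)$. We have $X\ge L-\ell$ after $T_0$. So $X-x$ has exactly one zero $s_x$, it changes sign there, and $s_x<T_0$. Put $y=X_\infty-x>0$ and $u=y/t$. For large $t$ we have $u>V_+(t)$.

The backward path $s\mapsto X(t)-u(t-s)$ converges to the constant $x$ locally uniformly, so $\tau_1>0$ for large $t$. For $S\le s\le t$,
\[
t\,|\av{s,t}|\le2\int_S^\infty|V(s')|\,ds'+O\big(t\,w(t/2)\big),
\]
and this is less than $y$ when $S$ and $t$ are large. Thus $\tau_1$ stays bounded, and so $\tau_1\to s_x$. It follows that $u_1\to2V(s_x)\ge4(L-x)$, by Lemma~\ref{lem:first}. Now substitute $u=(X_\infty-x)/t$ in $G^-$. The lower bound in \eqref{depth}, Lemma~\ref{lem:phi}, $e^{\mu s_x}\ge1$ and Fatou's lemma give $\liminf G^-/w\ge A_1$.
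\end{proof}

If $V$ were never negative, we would have $\ell=A_2=0<A_1$. Proposition~\ref{prop:tail} would then make $V$ negative for large $t$. Hence $V$ changes sign, and $T_0<\infty$. This completes the proof of Theorem~\ref{thm:main}(i).

\subsection{Bounds of the Backward Motion}\label{sec:return}
Let $\rho=\min\{L/2,1/\beta\}$. The next lemma is the momentum balance mentioned in the introduction.

\begin{lemma}\label{lem:return}
Let $T_0<T<\infty$, and suppose that $|V|\le1/2$ on $[T_0,T]$. For $0\le\lambda\le\mu/3$, put $\ell_\pm=\int_{T_0}^Te^{\lambda t}V_\pm\,dt$. Then
\[
\ell_+\le\ell_-\le\rho,\qquad V_-(T)\le2\rho .
\]
In particular, taking $\lambda=0$ gives $X(T)\le L$.
\end{lemma}
\begin{proof}
\emph{Step 1: a differential inequality.} Define
\[
H^-(t)=\int_{u>V_+(t)}|u|\,|u-V|\,\delta\,du,\qquad H^+(t)=\int_{u<-V_-(t)}|u|\,|u-V|\,\delta\,du .
\]
Both are nonnegative. Suppose that $V(t)=-v<0$. By \eqref{depth}, $g\le e^{-u^2}$ on the front face, so the pressure there is at most $p(-v)$. The pressure on the rear face is at least
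\[
\int_0^\infty u(u+v)\,g\,du=p_0+\frac v2-H^- .
\]
By convexity, $p_0-p(-v)\ge2(p_0-\frac18)v\ge\frac58v$ for $v\le\frac12$. The case $V(t)>0$ is the mirror image. Hence
\begin{equation}\label{kato}
\frac{d}{dt}V_\pm\le-\frac98V_\pm+H^\pm\qquad\text{on }[T_0,T].
\end{equation}

\emph{Step 2: the time integrals of $H^\pm$.} Let
\[
m(v)=\int_0^vu\Big(1-\frac uv\Big)e^{-u^2}du\le\min\Big\{\frac12,\frac{v^2}6\Big\}.
\]
In $\int_{T_0}^Te^{\lambda t}H^-dt$, use $\delta\le\phi\,e^{-u^2}$ and change variables from $t$ to $\tau=\tau_1$ by Lemma~\ref{lem:flux}. By \eqref{chain}, the new domain $\mathcal D$ is contained in $\{0<\tau<T,\ 0<u<V(\tau)\}$. We obtain
\[
\int_{T_0}^Te^{\lambda t}H^-dt\le\iint_{\mathcal D}u\,(V(\tau)-u)\,e^{-u^2}\,e^{\lambda t}\phi(u,t-\tau)\,du\,d\tau ,
\]
where $t=t(\tau,u)\ge\max\{\tau,T_0\}$. Since $\mu\ge3\lambda$,
\begin{equation}\label{weight}
e^{\lambda t}\phi(u,t-\tau)\le e^{\lambda(3\tau-2t)} .
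\end{equation}
So the part with $\tau>T_0$ is at most $\int_{T_0}^Te^{\lambda\tau}V_+m(V_+)\,d\tau\le\ell_+/24$. Call the part with $\tau<T_0$ by the name $I$. For $H^+$ there is no such part, because $V(\tau_1)<u<0$ forces $\tau_1>T_0$. Multiplying \eqref{kato} by $e^{\lambda t}$ and integrating, we get
\[
\big(\tfrac98-\lambda\big)\ell_+\le\frac{\ell_-}{24},\qquad V_-(T)+\big(\tfrac98-\lambda\big)\ell_-\le I+\frac{\ell_+}{24}.
\]
Since $\lambda<2/3$, the first inequality gives $\ell_+\le\ell_-/11$. The second then gives
\begin{equation}\label{budget}
V_-(T)+(1.12-\lambda)\,\ell_-\le I .
\end{equation}

\emph{Step 3: bounds on $I$.} Let $\tau<T_0$ and $v=V(\tau)$. By Lemma~\ref{lem:first},
\[
3\tau-2T_0=\tau-2(T_0-\tau)\le\Theta(v):=\int_v^\infty\frac{ds}{D_0(s)}-2\int_0^v\frac{ds}{p(s)} .
\]
The function $\Theta$ is decreasing. Lemma~\ref{lem:p} gives
\[
\Theta(1)\le\frac1{\sqrt\pi}-2\big(1-e^{-4/\sqrt\pi}\big)<-1.2,\qquad -\Theta'(v)\le\frac3{D_0(v)}\le\frac3{2v}.
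\]
Hence $e^{\lambda\Theta(v)}\le e^{-1.2\lambda}\max\{1,1/v\}$, and so $m(v)e^{\lambda\Theta(v)}\le\frac12e^{-1.2\lambda}$ for all $v>0$. By \eqref{weight},
\[
I\le\int_0^{T_0}V\,m(V)\,e^{\lambda\Theta(V)}\,d\tau\le\frac L2e^{-1.2\lambda}\le\frac L2(1.12-\lambda).
\]
The last inequality holds at $\lambda=0$ and at $\lambda=2/3$ (as $e^{-0.8}<0.45$), and in between by convexity. Now \eqref{budget} gives $\ell_-\le L/2$ and $V_-(T)\le L$.

If $\beta>0$, then $\lambda=0$. In this case \eqref{phi} and $u(t-\tau)=X(t)-X(\tau)\ge L-\ell_--X(\tau)$ give
\[
I\le\frac12\int_0^L\min\big\{1,e^{-\beta(L-\ell_--x)}\big\}\,dx\le\frac12\Big(\ell_-+\frac1\beta\Big).
\]
By \eqref{budget}, $\ell_-\le1/\beta$ and $V_-(T)\le1/\beta$.
\end{proof}

It remains to check the assumption $|V|\le1/2$. This is the only place where the conditions in Theorem~\ref{thm:main}(ii) are used.

\begin{lemma}\label{lem:half}
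Under the assumptions of Theorem~\ref{thm:main}(ii), $|V(t)|<1/2$ for all $t\ge T_0$.
\end{lemma}
\begin{proof}
Otherwise, let $T>T_0$ be the first time at which $|V|=1/2$. It suffices to show that $\frac d{dt}|V|<0$ for almost every $t<T$ close to $T$. Put
\[
J=\int_{1/2}^\infty\big(u+\tfrac12\big)^2e^{-u^2}du=p(-\tfrac12)+e^{-1/4}.
\]
Since $6p(-\frac12)<\frac34<e^{-1/4}$, we have $J/7>p(-\frac12)$.

Suppose that $V(T)=1/2$. By \eqref{depth}, the rear pressure is at most $p(-V)$. On the front face, velocities $u<-1/2$ have no precollision, because $V\ge-1/2$ on $[0,T]$. So $\dot V\le p(-\frac12)-J+o(1)<0$ as $t\uparrow T$.

Suppose now that $V(T)=-1/2$. The front pressure is at most $p(-V_-)$ whenever $V<0$. So it is enough to bound the rear pressure near $T$ from below by a constant larger than $p(-\frac12)$. From $\frac d{dt}V_-\le p(-V_-)\le p_0e^{-V_-/p_0}$ we get
\[
T-T_0\ge e^{2/\sqrt\pi}-1>2.09 .
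\]
By \eqref{chain}, a precollision of a velocity $u>1/2$ takes place before $T_0$. For $t$ close to $T$ it therefore satisfies $t-\tau_1>2.08$. By \eqref{depth},
\[
g(t,u)\ge\big(1-\phi(\tfrac12,2)\big)e^{-u^2}\qquad(u>1/2).
\]
Since $J/7>p(-\frac12)$, we are done if $1-\phi(\frac12,2)\ge1/7$. This holds in the following three cases.

\emph{Case $d=2$.} Here $R=4/\sqrt\pi$. Lateral escape alone gives
\[
1-\phi(\tfrac12,2)\ge\mathbb E\min\{1,|\xi_\perp|/R\}\ge\frac{1-e^{-R^2}}{\sqrt\pi R}=\frac{1-e^{-16/\pi}}4>\frac17 .
\]

\emph{Case $d=3$.} Here $R=2\sqrt\pi$. A shift by $s\le R$ moves an area $\int_0^s\sqrt{4R^2-y^2}\,dy\ge\sqrt3Rs$ out of the disc $\mathcal B$. Therefore
\[
1-\phi(\tfrac12,2)\ge\frac{\sqrt3}{\pi R}\,\mathbb E\min\{2|\xi_\perp|,R\}=\frac{\sqrt3}{2\pi}\erf(\sqrt\pi)>\frac17 .
\]

\emph{Case $d=1$ with $\kappa\le5$ or $\varepsilon/\kappa\ge1/10$.} By \eqref{nu},
\[
2n(\tfrac12)\ge\max\Big\{\frac\pi{4\kappa},\frac{\sqrt\pi\,\varepsilon}\kappa\Big\}\ge\frac\pi{20}>\log\frac76 .
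\]
So $\phi(\frac12,2)\le6/7$ by \eqref{phi}.

The remaining case is $V_0\le100$. Lemma~\ref{lem:first} gives $L\le(1+\log(50\sqrt\pi))/\sqrt\pi<3.1$, and Lemma~\ref{lem:return} gives $X(t)\le L$. A velocity $u>1/2$ with a precollision thus satisfies $u=\av{\tau_1,t}\le L/2.08<3/2$. Hence $g=e^{-u^2}$ for $u>3/2$. Up to $o(1)$, the rear pressure is at least
\[
\int_{3/2}^\infty\big(u+\tfrac12\big)^2e^{-u^2}du\ge\tfrac54e^{-9/4}>\tfrac18>p(-\tfrac12). \qedhere
\]
\end{proof}

\subsection{The Two-Sided Bound}\label{sec:end}
I now prove Theorem~\ref{thm:main}(ii). Put $\lambda=\mu/3$. Letting $T\to\infty$ in Lemma~\ref{lem:return}, which Lemma~\ref{lem:half} allows, we get
\[
\int_{T_0}^\infty e^{\lambda t}V_\pm\,dt\le\rho,\qquad L-\rho\le X_\infty\le L,\qquad U\le\min\{2\rho,1/2\}.
\]
Let $Y_\pm(s)=\int_s^\infty e^{\lambda t}V_\pm\,dt$. Then $\pm(X_\infty-X(s))\le e^{-\lambda s}Y_\pm(s)$ and $Y_-\le\rho$. Recall that either $\Phi$ is constant or $\mu=0$, and that $\Psi$ is increasing on $[0,2\rho]$. In both cases
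\[
\Psi(X(s)-X_\infty)\,V_-(s)\,e^{\mu s}\le-\Psi(Y_-(s))\,\dot Y_-(s).
\]
Hence $A_2\le(1-e^{-4U^2})\int_0^\rho\Psi(y)\,dy$.

In $A_1$, keep only the points $x=L-\rho-y$ with $0<y<\rho$. They lie in $(0,L-\ell)$ because $\ell\le\rho\le L/2$, and they satisfy $y\le X_\infty-x\le2\rho$. Therefore
\[
A_1-A_2\ge\int_0^\rho\Psi(y)\big(e^{-4U^2}-e^{-16(\rho+y)^2}\big)\,dy .
\]
The integrand is nonnegative because $4U^2\le\min\{16\rho^2,1\}$. For $y\ge\rho/2$, the difference of exponentials is at least
\[
e^{-\min\{16\rho^2,1\}}-e^{-36\rho^2}\ge c\min\{1,\rho\}^2 .
\]
Also $\Phi\ge\Phi(0)/e$ on $[0,\rho]$. With Lemma~\ref{lem:first}, this gives
\[
A_1-A_2\ge c\,\rho^3\min\{1,\rho\}^2\ge c\,\Lambda(V_0).
\]

For the upper bound, $V\ge2(L-X)$ implies $L-X(s)\le Le^{-2s}$ on $[0,T_0]$. Integrating by parts,
\[
\int_0^{T_0}e^{\lambda s}V\,ds=L+\lambda\int_0^{T_0}e^{\lambda s}(L-X)\,ds\le\tfrac32L .
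\]
So $Y_+(0)\le2L$. Since $\Phi$ is bounded,
\[
A_3\le C\min\{1,V_0\}^2\int_0^\infty Y_+^2\,(-\dot Y_+)\,ds\le C\min\{1,V_0\}^2L^3 .
\]
If $\beta>0$, splitting the integral at $T_0$ also gives $A_3\le\int_0^\infty\Psi\,dy+\rho\sup\Psi\le C$. In all cases $A_3\le C\Lambda(V_0)$. Proposition~\ref{prop:tail} now yields \eqref{main}, and Theorem~\ref{thm:main} is proved. \qed

\section{Discussion}\label{sec:disc}
Theorem~\ref{thm:main} falls short of a complete description below the threshold in one region. For $d=1$, $V_0>100$, $\kappa>5$ and $\varepsilon/\kappa<1/10$, it gives the sign change and $V=O(w)$, but not the lower bound in \eqref{main}. The numerical values are not optimized. Heuristically, however, the difficulty is real. Behind a very fast wall in a free molecular gas the wake is almost empty and cannot be refilled from the side. The wall should then return to about the middle of the wake, where the two contributions to the tail cancel at leading order. I also do not prove that $V(t)/w(t)$ converges.

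Next, the positivity in Theorem~\ref{thm:main}(iii) does need a restriction on $V_0$.

\begin{proposition}
Let $d=1$ and $\varepsilon=C_0\kappa$. If $\kappa<\infty$ and $V_0$ are sufficiently large, then every solution vanishes at a finite time.
\end{proposition}
\begin{proof}
I use the units of Section~\ref{sec:proof}, in which $\mu=2$. Suppose that $T_0=\infty$. By Lemma~\ref{lem:first}, $V(1)\le1/\sqrt\pi$ and $\int_1^\infty e^{2t}G^-dt\le e^2$. Fix $T>2$. For large $V_0$ we have $X(1)\ge\int_1^{V_0}v\,dv/p(v)>2T$. For $2\le t\le T$, every $u\in[1,2]$ then has a precollision, and $\tau_1<1$. Since $\dot V\le-2V$, we have $u=\av{\tau_1,t}\le V(\tau_1)/2$, so $u_1\ge3u$. By \eqref{depth}, $G^-(t)\ge c_*\phi(2,t)$ with an absolute constant $c_*>0$. By \eqref{nu}, $e^{2t}\phi(2,t)\ge1/2$ on $[2,T]$ when $\kappa$ is large. Thus $c_*(T-2)/2\le e^2$, which is false if $T$ was chosen large enough.
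\end{proof}

Finally, the maximum principle also applies to a body driven by a constant force. For $\kappa=\infty$, the following theorem extends the decay estimates from above in~\cite{CMP,CCM} to arbitrary initial velocities.

\begin{theorem}\label{thm:force}
Add a constant $E>0$ to the right side of \eqref{newton}, and define $V_\infty$ by $c_dD_0(V_\infty)=E$. For every $V_0\in\R$ a solution exists, and every solution converges to $V_\infty$. If $\kappa=\infty$, then $V(t)-V_\infty=O(t^{-(d+2)})$. If $\kappa<\infty$, the convergence is exponential.
\end{theorem}

\appendix
\section*{Appendix: Proof of Theorem~\ref{thm:force}}
Use the units of Section~\ref{sec:proof}, and write $E$ for $E/c_d$. When $V$ equals its running minimum $a$, inequality \eqref{key} gives $\dot V\ge E-p(a)$. This is positive when $a$ is sufficiently negative, so $V\ge a_0$ for a constant $a_0$. When $V$ equals its running maximum $b$, it gives $\dot V\le E+\Gamma_{a_0,b}(b)$, which is negative for large $b$. Thus $V$ is bounded a priori, and existence follows as in Proposition~\ref{prop:conv}.

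Let $a=\liminf V$ and $b=\limsup V$, and suppose that $a<b$. For large $t$, all averages $\av{s,t}$ lie in any given neighborhood of $[a,b]$. If $E+\Gamma_{a,b}(b)<0$, then by \eqref{key} $V$ eventually decreases at a fixed rate whenever it is near $b$. This is impossible, as in Proposition~\ref{prop:conv}. The same argument applies at $a$, so
\[
E+\Gamma_{a,b}(a)\le0\le E+\Gamma_{a,b}(b).
\]
But $\Gamma_{a,b}$ is strictly decreasing on $[a,b]$, a contradiction. Hence $V$ has a limit $v$. By \eqref{key}, $\dot V\to E-D_0(v)$, so $v=V_\infty$.

Since $D_0'\ge2$, we have $\frac d{dt}|V-V_\infty|\le-2|V-V_\infty|+|r|$, where $r=\dot V-E+D_0(V)$ obeys the bound in \eqref{r}. In that bound, $u-V_\infty$ is an average of $V-V_\infty$. If $\kappa=\infty$, Steps 1 and 2 in the proof of Proposition~\ref{prop:decay} apply to $V-V_\infty$ without change. If $\kappa<\infty$, then for large $t$ every velocity with a precollision satisfies $u\ge V_\infty/2$. By \eqref{phi}, Step 1 applies with $\mu$ replaced by $n(V_\infty/2)>0$, and it gives exponential decay. \qed

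\end{document}
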